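\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp relaxation in the $8\pi$ problem]{Sharp relaxation in the $8\pi$ problem of the J\"ager--Luckhaus system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how solutions of the J\"ager--Luckhaus system in the unit disk relax to the constant state, uniformly over all data of mass at most $8\pi$ that are invariant under a rotation of order at least three. Relaxation sets in at an explicit time $T$, computed from the mass and one moment of the datum. For $1\le t\le T$ the maximal density is comparable to $\e^{8(T-t)}(1+T-t)^{-1/(\e^2-1)}$, and afterwards the solution converges at the optimal exponential rate. The same holds slightly above mass $8\pi$ under an asymptotically sharp moment condition. All these solutions, if initially concentrated, follow one and the same eternal solution, which connects $8\pi\delta_0$ to the constant $8$.
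\end{abstract}

\maketitle

\section{Introduction}

We study the J\"ager--Luckhaus system \cite{JL}
\begin{equation}\label{JL}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega,\ t>0,\\
0=\Delta v-\mu+u,\quad \int_\Omega v=0, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0, & x\in\Omega,
\end{cases}
\end{equation}
in the unit disk $\Omega=B_1\subset\R^2$, where $m:=\int_\Omega u_0$ and $\mu:=m/\pi$. In this parabolic-elliptic Keller--Segel model, cells of density $u$ drift up the gradient of a signal $v$ that they produce themselves.

Nagai \cite{Nagai} identified $8\pi$ as the critical mass for radial solutions. In two neighbouring problems, solutions of exactly this mass collapse in infinite time. For radial solutions in the disk with a Dirichlet condition on $v$, this was shown in \cite{BKLN}, and Kavallaris and Souplet \cite{KS} found the rate. In the plane, Buseghin and Collot \cite{BC} obtained a universal rate for all data with finite second moment.

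Mao, Liu and Li \cite[Theorem~1.1]{MLL} discovered that \eqref{JL} behaves differently. Every radial solution with $m\le8\pi$ is global and bounded, and $\|u(t)-\mu\|_\infty\le C(u_0)\e^{-\ell t}$. Their comparison argument needs radial symmetry, yields a rate $\ell<1/2$, and does not quantify $C(u_0)$. Some symmetry is necessary, since Choi and Seo \cite{CS} proved that generic solutions with $m\ge4\pi$ are unbounded. For data invariant under a rotation of order at least three, Wang, Wang and Yang \cite{WWY} proved convergence when $m<8\pi$ in the model with signal degradation. At $m=8\pi$, global existence of rotation-invariant solutions follows from \cite{OSS}; see also Horstmann \cite{H1}, where their asymptotic behaviour is left undecided.

Our aim is an estimate that is sharp in time, in the datum, in the symmetry and, to first order, in the mass. Let $\X$ be the set of nonnegative $u_0\in C^0(\overline\Omega)$, $u_0\not\equiv0$, that are invariant under the rotation by $2\pi/k$ for some integer $k\ge3$. It contains the radial data. Let $j=3.8317\ldots$ be the first positive zero of the Bessel function $\mathsf J_1$, and put
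\[
\kappa:=\frac{\e^2}{\e^2-1},\qquad \psi_0(\xi):=\frac{\e^{2-2\xi}-1}{\e^2-1},\qquad \phi(x):=\int_0^{|x|^2}\psi_0(\xi)\dd\xi .
\]
Thus $|x|^2/3\le\phi(x)\le|x|^2$. With a datum $u_0$ we associate the number $\varepsilon$ and, if $\varepsilon>0$, the \emph{delay} $T$:
\begin{equation}\label{defT}
\varepsilon:=\int_\Omega\phi u_0+\frac{8\pi-m}2,\qquad
T=T(\varepsilon):=\begin{cases}\frac18\ln\frac1\varepsilon+\frac\kappa8\ln\ln\frac1\varepsilon,&\varepsilon<1/\e,\\ 0,&\varepsilon\ge1/\e.\end{cases}
\end{equation}

\begin{theorem}\label{thm1}
\textup{(i)} For each $\theta\in(0,1)$ there are $\delta_\theta\in(0,\pi]$ and $C>0$, depending only on $\theta$, with the following property. If $u_0\in\X$ and
\begin{equation}\label{adm}
m\le8\pi+\min\Big\{2\theta\int_\Omega\phi u_0,\ \delta_\theta\Big\},
\end{equation}
then $\varepsilon>0$, the solution of \eqref{JL} is global and bounded, and
\begin{gather}
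\frac1C\,\frac{\e^{8(T-t)}}{(1+T-t)^{1/(\e^2-1)}}\le\|u(t)\|_\infty\le C\,\frac{\e^{8(T-t)}}{(1+T-t)^{1/(\e^2-1)}}\quad\text{for }1\le t\le T,\label{before}\\
\|u(t)-\mu\|_\infty\le C\e^{-(j^2-\mu)(t-T)}\quad\text{for }t\ge\max\{1,T\}.\label{after}
\end{gather}
In particular, this holds with an absolute constant $C$ for all $u_0\in\X$ with $m\le8\pi$.

\textup{(ii)} For each $\theta>1$ there is $\delta_\theta\in(0,\pi]$ such that the solution blows up in finite time whenever $u_0\in\X$ and $8\pi+2\theta\int_\Omega\phi u_0\le m\le8\pi+\delta_\theta$.
\end{theorem}

We call $u_0\in\X$, and its solution, \emph{$\theta$-admissible} if \eqref{adm} holds. The second theorem says that the delay is all that a concentrated solution remembers of its datum. For $s<0$ and $x\in\R^2$ set
\[
a(s):=\e^{8s}|8s|^{1/(\e^2-1)},\qquad Q(x):=\frac{64\pi}{(1+8\pi|x|^2)^2}.
\]
An \emph{eternal solution} is a classical solution of the first three lines of \eqref{JL} defined for all $t\in\R$.

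\begin{theorem}\label{thm2}
There is a positive radial eternal solution $U$ of mass $8\pi$ with the following properties.
\begin{enumerate}
\item[(i)] As $s\to-\infty$, $a(s)U(\sqrt{a(s)}\,x,s)-Q(x)\to0$ uniformly for $|x|\le a(s)^{-1/2}$. For $s\ge0$, the function $\e^{(j^2-8)s}\|U(s)-8\|_\infty$ lies between two positive constants.
\item[(ii)] Given $\theta\in(0,1)$ and $\eta>0$, there are $\varepsilon_*,t_*>0$ such that every $\theta$-admissible solution with $\varepsilon\le\varepsilon_*$ satisfies
\[
\|u(t)-U(t-T)\|_\infty\le\eta\,\|U(t-T)\|_\infty\quad\text{for all }t\ge t_*.
\]
\item[(iii)] Every eternal solution with values in $\X$ and mass at most $8\pi$ is a constant or a time translate of $U$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm1} contains the main theorem of \cite{MLL}. To our knowledge, the estimates \eqref{before} and \eqref{after}, the supercritical criterion and Theorem~\ref{thm2} are new even for radial data. The rate $j^2-\mu$, which is $6.68\ldots$ at $m=8\pi$, is attained (Lemma~\ref{attained}). The order $k=2$ cannot be allowed, because there are nonconstant even steady states of mass slightly below $8\pi$ \cite[Corollary~6.2]{H2}. Part (ii) shows that the factor $2$ in \eqref{adm} is optimal. We make no claim in the borderline regime $m-8\pi=(2+o(1))\int_\Omega\phi u_0$, or for masses far above $8\pi$.
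\end{remark}

\begin{remark}
Moment estimates take the place of the stationary barriers of \cite{MLL}. For a radial solution of mass $8\pi$, the exterior mass $w(\xi,t)=\int_{|x|^2>\xi}u$ obeys
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\phi u=8\int_\Omega\phi u-\frac\kappa\pi\int_0^1w^2\e^{-2\xi}\dd\xi .
\]
Using the symmetrization of Senba and Suzuki \cite{SS}, we show that for $k\ge3$ the quadratic term keeps its sign for a large class of weights. Logarithmic weights in this class give both the delay and the width of the peak. The resulting relation between width and second moment is the counterpart of the one in \cite{BC}. As in that paper, the shape of the peak is found from the free energy, but we do not need to linearize around it. Lemma~\ref{reg} uses a two-point monotonicity formula in the spirit of Wei \cite{Wei} and an inequality of Fournier and Tardy \cite{FT}. Lemma~\ref{steady} is due to Horstmann and Lucia \cite{HL}.
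\end{remark}

Section~\ref{s2} provides the moment identity and a regularity criterion. Boundedness and blow-up are treated in Section~\ref{s3}, and the peak is described in Section~\ref{s4}. Sections~\ref{s5} and~\ref{s6} complete the proofs of the two theorems.

\section{Preliminaries}\label{s2}

The local theory is standard; see \cite{CW,SS}.

\begin{proposition}
For $u_0\in\X$, problem \eqref{JL} has a unique maximal classical solution, with $u\in C^0(\overline\Omega\times[0,T_{\max}))$. The density $u$ is smooth and positive for $t>0$, and it keeps the mass and the symmetry of $u_0$. If $T_{\max}<\infty$, then $u$ is unbounded. Moreover,
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}\cF(u)=-\cD(u),\qquad \cF(u):=\int_\Omega u\ln u-\frac12\int_\Omega uv,\quad \cD(u):=\int_\Omega u|\nabla(\ln u-v)|^2 .
\end{equation}
\end{proposition}

From now on $u_0\in\X$ and $m\le9\pi$. By the Cauchy--Schwarz inequality,
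\begin{equation}\label{flux}
\|\nabla u-u\nabla v\|_1^2\le m\,\cD(u).
\end{equation}
Identifying $\R^2$ with $\mathbb C$, we have $v=\int_\Omega G(\cdot,y)u(y)\dd y$, where
\begin{equation}\label{green}
G(x,y)=-\frac{\ln|x-y|}{2\pi}+H(x,y),\qquad H(x,y)=-\frac{\ln|1-x\bar y|}{2\pi}+\frac{|x|^2+|y|^2}{4\pi}-\frac3{8\pi}.
\end{equation}
Since $|1-x\bar y|\ge|x-y|$, we have $|\nabla_xG|\le C/|x-y|$.

We shall often use the following consequence. Let $r\le1$ and $u\le\Gamma r^{-2}$ on $(B_r(x_0)\cap\Omega)\times[t_0-r^2,t_0]$. Then $|\nabla v|\le C(\Gamma)/r$ in $B_{3r/4}(x_0)\cap\Omega$ at these times. By the parabolic H\"older estimate \cite{Lieberman}, the function $r^2u(x_0+rx,t_0+r^2t)$ has, for $|x|\le\frac12$ and $-\frac12\le t\le0$, a modulus of continuity up to the boundary that depends only on $\Gamma$. By Schauder estimates, uniformly bounded solutions subconverge to classical solutions. Note also that $\X\cup\{0\}$ is closed under uniform limits, the limit being radial if $k\to\infty$.

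For $\xi\in[0,1]$ we write
\[
M(\xi,t):=\int_{B_{\sqrt\xi}}u,\qquad w:=m-M,\qquad \delta:=8\pi-m,
\]
\[
V(t):=\int_0^1w=\int_\Omega|x|^2u,\qquad I(t):=\int_0^1w\psi_0=\int_\Omega\phi u,\qquad J(t):=I(t)+\frac\delta2 .
\]
Thus $J(0)=\varepsilon$. Integrals of $w$ without limits are taken over $\xi\in(0,1)$. Both $w$ and $\psi_0$ are nonincreasing in $\xi$, and $\int_0^1\psi_0=\frac32-\kappa\in(\frac13,\frac12)$. Therefore
\begin{equation}\label{elem}
w\le\min\{m,V/\xi\},\qquad I\le V\le3I,\qquad I\le\int_0^\xi w+\frac12w(\xi).
\end{equation}
The last inequality gives
\begin{equation}\label{MJ}
M(\xi,t)\le8\pi-2J(t)+2m\xi .
\end{equation}
Finally, let
\[
\cL\psi:=4\xi\psi''+8\xi\psi'+8\psi,\qquad\text{so that}\quad\cL\psi_0=8\psi_0 .
\]

\begin{lemma}\label{moment}
Let $\psi\in C^1([0,1])\cap C^2((0,1])$ with $\psi(1)=0$ and $\xi\psi''$ bounded, and put $p:=-\psi'$. Then
\begin{equation}\label{id}
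\frac{\mathrm d}{\mathrm dt}\int w\psi=4\delta\psi(0)+\int w\,\cL\psi-\cN[\psi]+O\big(\|p\|_\infty(|\delta|+V)^2\big)
\end{equation}
with an absolute implied constant, where $|\cN[\psi]|\le\|p\|_\infty\int w^2$. If
\begin{equation}\label{sign}
p\ge0\quad\text{and}\quad p(\xi)/\sqrt\xi\ \text{ is nonincreasing},
\end{equation}
then $0\le\cN[\psi]\le\int w^2p$.
\end{lemma}

If $\psi$ also depends on time, the term $\int w\psi_t$ is added to \eqref{id}.

\begin{proof}
We use the formula $\int_\Omega uf(|x|^2)=mf(0)+\int wf'$. The function $\Phi(x)=\int_0^{|x|^2}\psi$ satisfies $\partial_\nu\Phi=0$, so
\[
\frac{\mathrm d}{\mathrm dt}\int w\psi=\int_\Omega u\Delta\Phi+\int_\Omega2\psi(|x|^2)\,u\;x\cdot\nabla v,\qquad \int_\Omega u\Delta\Phi=4m\psi(0)+\int w(4\xi\psi''+8\psi').
\]
By \eqref{green},
\[
2\pi\,x\cdot\nabla_xG=|x|^2+\re\frac{x\bar y}{1-x\bar y}-\re\frac x{x-y}.
\]
The first summand contributes $\mu\int w(\xi\psi)'$.

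For $|\zeta|<1$, averaging $\zeta/(1-\zeta)$ over the $k$ rotations of $\zeta$ gives $\zeta^k/(1-\zeta^k)$. Hence the second summand may be replaced by a function of modulus at most $|x|^2|y|^2/(1-|x|^2)$. As $|\psi(\xi)|\le\|p\|_\infty(1-\xi)$, it contributes at most $\|p\|_\infty V^2$ in modulus.

In the third summand we symmetrize in $x$ and $y$ and average in the same way. Write $\xi=|x|^2$, $\eta=|y|^2$, $\zeta=y/x$ and $P(\xi)=\int_0^\xi p$. The contribution is
\[
-\frac1\pi\iint_{|y|<|x|}\big(\psi(\xi)-Z\big)u(x)u(y),\qquad Z:=\big(P(\xi)-P(\eta)\big)\re\frac{\zeta^k}{1-\zeta^k}.
\]
Since $\psi(\xi)=\psi(\xi)+\psi(\eta)-\psi(0)+P(\eta)$, this equals
\[
-\frac{m^2}{2\pi}\psi(0)-\mu\int w\psi'-\cN[\psi],\qquad \cN[\psi]:=\frac1\pi\iint_{|y|<|x|}\big(P(\eta)-Z\big)u(x)u(y).
\]
Now \eqref{id} follows from $4m-m^2/(2\pi)=4\delta-\delta^2/(2\pi)$ and $\mu=8-\delta/\pi$.

Because $k\ge3$,
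\[
|Z|\le\eta^{3/2}\,\frac{|P(\xi)-P(\eta)|}{\xi^{3/2}-\eta^{3/2}}\le\frac23\eta^{3/2}\sup_{\eta\le\sigma\le1}\frac{|p(\sigma)|}{\sqrt\sigma}.
\]
The right-hand side is at most $\|p\|_\infty\eta$, and under \eqref{sign} it is at most $P(\eta)$. Both bounds on $\cN$ now follow from the identity $\iint_{|y|<|x|}P(\eta)u(x)u(y)=\frac12\int w^2p$, which is valid for every $p$.
\end{proof}

The next lemma turns a mass deficit at the origin into a pointwise bound.

\begin{lemma}\label{reg}
Let $\sigma>0$, $0<r\le1$, $x_0\in\overline\Omega$ and $[t_0-r^2,t_0]\subset[0,T_{\max})$. Suppose that $|x_0|\ge2r$, or that $M(r^2,t)\le8\pi-\sigma$ for all $t\in[t_0-r^2,t_0]$. Then $u(x_0,t_0)\le C(\sigma)r^{-2}$.
\end{lemma}

\begin{proof}
Suppose that $r^2u(x_0,t_0)\to\infty$ along a sequence of such configurations; we omit the index. Put $d(x,t)=r-\max\{|x-x_0|,\sqrt{t_0-t}\}$, and let $(x_1,t_1)$ maximize $d^2u$ on the set where $x\in\overline\Omega$, $t\le t_0$ and $d\ge0$. With $\rho=u(x_1,t_1)^{-1/2}$ we have $A:=d(x_1,t_1)/\rho\to\infty$, and so $\rho/r\to0$.

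The function $\rho^2u(x_1+\rho x,t_1+\rho^2t)$ equals $1$ at $(0,0)$ and is at most $4$ for $|x|\le A/2$, $-A^2/4\le t\le0$. A subsequence converges locally uniformly on a plane or a half-plane. In the latter case we extend the limit by even reflection. The mass at rescaled distance greater than $R$ contributes $O(1/R)$ to the rescaled drift. The term $H$ in \eqref{green} contributes nothing in the limit in the case of a plane, and it gives the field of the reflected density in the case of a half-plane. We thus obtain a bounded continuous solution $f\ge0$ of
\[
f_t=\Delta f+\nabla\cdot\Big(f\Big(\frac{x}{2\pi|x|^2}*f\Big)\Big)\quad\text{in }\R^2\times(-\infty,0],\qquad f(0,0)=1 .
\]
If $|x_1|/\rho$ stays bounded, the second hypothesis must be in force, and the mass of $f$ is at most $8\pi-\sigma$. If $|x_1|/\rho\to\infty$, each ball $B_{R\rho}(x_1)$ eventually has three disjoint rotated copies. The mass of $f$, including the reflected part, is then at most $6\pi$. In both cases it is at most $8\pi(1-\alpha)$ for some $\alpha>0$.

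Let $\tau=1-t$, $g(X)=\e^{-|X|^2/(8\tau)}$ and $B(t)=\iint g(x-y)f(x)f(y)$. Then $g_t+2\Delta g=-g/\tau$. Write $X_1=x-y$, $X_2=y-z$ and $X_3=z-x$. Since $f$ is integrable and the drift is bounded, we may differentiate and symmetrize:
\[
B'=-\frac B\tau+\frac{B}{8\pi\tau}\int f-\frac1{24\pi\tau}\iiint\Big(\sum_ig(X_i)X_i\Big)\cdot\Big(\sum_i\frac{X_i}{|X_i|^2}\Big)f(x)f(y)f(z).
\]
By \cite[Lemma~4]{FT}, $(\sum g_1(|X_i|)X_i)\cdot(\sum g_2(|X_i|)X_i)\ge0$ whenever $X_1+X_2+X_3=0$ and $g_1,g_2$ are positive and nonincreasing. Hence $B'\le-\alpha B/\tau$, and $B(0)\le(8\pi)^2(1-t)^{-\alpha}$ for every $t<0$. So $B(0)=0$, which contradicts $f(0,0)=1$.
\end{proof}

\section{Global boundedness}\label{s3}

Fix $\theta\in(0,1)$. From now on, the constants $c,C>0$ and the implied constants depend only on $\theta$ unless stated otherwise. The main result of this section is the following.

\begin{proposition}\label{bounded}
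If $\delta_\theta$ is small enough, then every $\theta$-admissible solution is global and bounded. For each $S\ge0$ it satisfies $\|u(t)\|_\infty\le C(S)$ for $t\ge\max\{\frac12,T-S\}$.
\end{proposition}

If $\delta\ge0$, then $\varepsilon>0$ and $\delta\le2\varepsilon$. If $\delta<0$, then \eqref{adm} gives $|\delta|\le2\theta\varepsilon+\theta|\delta|$. So admissible data satisfy
\begin{equation}\label{A}
\varepsilon>0\quad\text{and}\quad|\delta|\le\frac{2\varepsilon}{1-\theta}.
\end{equation}
We shall compare $J(t)$ with $Y(t-T)$, where
\[
Y(s):=\e^{8s}|8s|^\kappa=|8s|\,a(s),\qquad \frac{Y'}Y=8-\frac\kappa{|s|}\ge7\quad\text{for }s\le-2 .
\]
For this we flatten $\psi_0$ near the origin, once at a scale slightly above $Y$ and once at a scale slightly below it.

\begin{lemma}\label{weights}
For large $-s$, let $b_\pm=\e^{8s}|s|^{\pm10}$. There are weights $\Psi_\pm(\cdot,s)$ as in Lemma~\ref{moment} that satisfy \eqref{sign} and
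\begin{gather}
\Psi_\pm=\big(1+O(|s|^{-1})\big)\psi_0,\qquad |\partial_\xi\Psi_\pm|\le C\min\big\{1,\sqrt{\xi/b_\pm}\big\},\label{w1}\\
\partial_s\Psi_\pm+\cL\Psi_\pm=\Big(\frac{Y'}Y+O\Big(\frac{\ln|s|}{s^2}\Big)\Big)\Psi_\pm+S_\pm,\qquad 0\le S_\pm\le\sqrt{b_\pm/\xi}.\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
The function $q(\xi)=\e^{2\xi}\psi_0(\xi)$ decreases from $1$ to $0$ on $[0,1]$. For large $\Lambda$ and $b=\e^{-\Lambda}$ put
\[
\chi_b(\xi)=\int_0^{\sqrt\xi}\frac{2q(\rho^2)}{\rho+\sqrt b}\dd\rho,\qquad \psi_b(\xi)=\int_\xi^12\kappa\e^{-2\eta}\,\frac{\chi_b(\eta)}\Lambda\dd\eta .
\]
The first integrand decreases in $\rho$, so $\psi_b$ satisfies \eqref{sign}. Also $\chi_b\le2\ln(1+\sqrt{\xi/b})$. From $1-q(\rho^2)\le C\rho^2$ we get
\[
|\chi_b-\Lambda|\le C+|\ln\xi|,\qquad|\partial_\Lambda\chi_b-1|\le C\sqrt{b/\xi}.
\]
Since $\psi_0(\xi)=\int_\xi^12\kappa\e^{-2\eta}\dd\eta\ge c(1-\xi)$, it follows that $\psi_b=(1+O(\Lambda^{-1}))\psi_0$ and $|\partial_\Lambda\psi_b|\le C\Lambda^{-2}\psi_0$. A direct computation gives
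\[
\cL\psi_b=8\psi_b-\frac{8\kappa}\Lambda\e^{-2\xi}\xi\chi_b'=8\psi_b-\frac{8\kappa}\Lambda\psi_0+\frac{8\kappa}\Lambda\,\frac{\sqrt b}{\sqrt\xi+\sqrt b}\,\psi_0 .
\]
Take $\Psi_\pm=\psi_{b_\pm}$, for which $\Lambda=8|s|\mp10\ln|s|$, and let $S_\pm$ be the last term.
\end{proof}

\begin{lemma}\label{law}
There is $s_0\ge2$ with the following property. If \eqref{A} holds and $T\ge s_0$, then $T_{\max}>T-s_0$. For $0\le t\le T-s_0$ and $s=t-T$,
\begin{equation}\label{Jlaw}
\Big|\frac{J(t)}{Y(s)}-1\Big|\le C\frac{\ln|s|}{|s|}\le\frac14,\qquad V(t)\le CY(s),\qquad \varepsilon+|\delta|\le C\e^{-7t}Y(s).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{defT}, $J(0)/Y(-T)=1+O(T^{-1}\ln T)$. With \eqref{A} and $Y'\ge7Y$ this gives the last inequality.

Consider the largest initial interval of times $t\le T-s_0$, $t<T_{\max}$, on which $J\le2Y$. There $V\le3(J-\delta/2)\le CY$, and $J_\pm:=\int w\Psi_\pm+\delta/2=J+O(Y/|s|)$. Lemmas~\ref{moment} and~\ref{weights} yield
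\[
\frac{\mathrm d}{\mathrm dt}\frac{J_\pm}Y=\frac1Y\Big(\int wS_\pm-\cN[\Psi_\pm]\Big)+O\Big(\frac{\ln|s|}{s^2}+\frac{\e^{-7t}}{|s|}\Big).
\]
Both $\int wS_\pm$ and $\cN[\Psi_\pm]$ are nonnegative. Since $w\le\min\{m,V/\xi\}$,
\begin{equation}\label{source}
\int wS_-\le C\sqrt{b_-V}\le CY|s|^{-5},\qquad \cN[\Psi_+]\le Cb_+^{-1/2}V^{3/2}\le CY|s|^{-4}.
\end{equation}
Integrating over $(0,t)$, we obtain $J_-/Y\le1+C|s|^{-1}\ln|s|$ and $J_+/Y\ge1-C|s|^{-1}\ln|s|$. For large $s_0$ this proves \eqref{Jlaw} on our interval, and in particular $J$ never reaches $2Y$. As $J\ge\frac34Y(-T)$, inequality \eqref{MJ} and Lemma~\ref{reg} exclude $T_{\max}\le T-s_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounded}]
Choose $\gamma\in(0,Y(-s_0)/2)$ with $T(\gamma)\ge s_0+1$, and let $\delta_\theta\le\gamma$. At time $(T-s_0)_+$ we have $J>\gamma$. This follows from Lemma~\ref{law} if $T\ge s_0$, and from the monotonicity of $T(\cdot)$ otherwise.

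Suppose that $J(t_1)=\gamma$ at a later time. Then $-\gamma\le\delta\le2\gamma$, so the datum $u(t_1)$ satisfies \eqref{A}. By Lemma~\ref{law}, $J\ge\gamma/2$ until the time $t_1+T(\gamma)-s_0$, at which $J>\gamma$ again. Hence $J\ge\gamma/2$ on $[(T-s_0)_+,T_{\max})$.

Together with \eqref{Jlaw}, this gives $\inf J>0$, and $J\ge c(S)$ for $t\ge T-S-1$. Both assertions follow from \eqref{MJ} and Lemma~\ref{reg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}\,\textup{(ii)}]
Here $\theta>1$, $\delta<0$ and $J(0)\le-\frac12(1-\theta^{-1})|\delta|$. As long as $J\le J(0)$, we have $V\le3I\le2|\delta|$. The weight $\psi_0$ satisfies \eqref{sign}, so
\[
J'\le8J+C\delta^2\le4J(0)<0
\]
if $\delta_\theta$ is small. Thus $J$ decreases at least linearly on $[0,T_{\max})$. Since $J\ge\delta/2$, we conclude that $T_{\max}<\infty$.
\end{proof}

\section{Size and shape of the peak}\label{s4}

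All solutions in this section are $\theta$-admissible. We prove two statements about the concentrated phase.

\begin{proposition}\label{size}
There is $s_1\ge s_0$ such that $c\le a(t-T)\|u(t)\|_\infty\le C$ for $\frac34\le t\le T-s_1$.
\end{proposition}

\begin{proposition}\label{shape}
Let $u_n$ be solutions with delays $T_n$. Suppose that $t_n\to\infty$ and $T_n-t_n\to\infty$, and put $a_n=a(t_n-T_n)$. Then
\[
\sup_{|x|\le a_n^{-1/2}}\big|a_nu_n(\sqrt{a_n}\,x,t_n)-Q(x)\big|\to0,\qquad\limsup_{n\to\infty}\ \sup_{x\in\Omega}|x|^2u_n(x,t_n)\le2 .
\]
\end{proposition}

We transport information from the unit scale to the scale $a$ by a weight that shrinks in time. Fix $t_0\in[\frac14,T-s_0]$ and abbreviate
\[
a=a(t_0-T),\qquad Y=Y(t_0-T),\qquad L=8(T-t_0).
\]
Then $Y=aL$ and $\ln(1/a)=L-(\kappa-1)\ln L$. Over a time interval of bounded length, these three quantities change by bounded factors. Let $h\in(0,\frac14]$ and $\tau_0\in[\e a,h]$. For $t\in[t_0-h,t_0]$ set
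\[
\tau=\tau_0+t_0-t,\quad \ell=\ln\frac\tau a,\quad\ell_0=\ln\frac{\tau_0}a,\quad \chi(\xi)=2\ln\big(1+\sqrt{\xi/a}\big),\quad E(\xi,\tau)=\frac{\e^{-\xi/(4\tau)}}{4\tau},
\]
\[
g(\xi,\tau)=\frac1{\ell^2}\int_\xi^\infty\chi(\eta)E(\eta,\tau)\dd\eta,\qquad\Theta(t)=\int w(\cdot,t)\,g(\cdot,\tau).
\]
Note that $\ln(\eta/\tau)\le\chi(\eta)-\ell\le2\ln(1+\sqrt{\eta/\tau})$. Substituting $\eta=\xi+4\tau\sigma$ and using $\int_0^\infty\e^{-\sigma}\ln(4\sigma)\dd\sigma>0$, we find
\begin{equation}\label{g1}
1\le\ell\,\e^{\xi/(4\tau)}g\le1+\frac C\ell\ln\Big(2+\frac\xi\tau\Big),\qquad g+\tau|g_\xi|+\tau|g_\tau|\le\frac C\ell\e^{-\xi/(8\tau)}.
\end{equation}

\begin{lemma}\label{transport}
\textup{(i)} If $L$ is large, then
\begin{equation}\label{tail}
w(\xi,t_0)\le\frac{Ca}\xi\ln\Big(2+\frac\xi a\Big)\ \text{ for }\xi\in(0,1],\qquad\text{and hence}\quad\int w^2(1+\chi)\le Ca .
\end{equation}

\textup{(ii)} If $t_0\ge\frac12$ and $L$ is large depending on $h$, then
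\[
|\Theta(t_0)-\Theta(t_0-h)|\le Ca\big(h+\ell_0^{-1/2}\big),
\]
with $C$ independent of $h$ and $\tau_0$.
\end{lemma}

\begin{proof}
The function $\omega=\xi\chi'=\sqrt\xi/(\sqrt\xi+\sqrt a)$ increases from $0$ to $1$. Since $E_\tau=4(\xi E_\xi)_\xi$, integration by parts gives
\[
S:=4\xi g_{\xi\xi}-g_\tau=\frac{2g}{\tau\ell}-\frac4{\ell^2}\Big(\omega E+\int_\xi^\infty\omega|E_\xi|\Big).
\]
The bracket lies between $2\omega E$ and $2E$. By \eqref{g1},
\[
0\le S\le\frac{C\e^{-\xi/(4\tau)}}{\tau\ell^2}\Big(\sqrt{\frac a\xi}+\frac1\ell\ln\Big(2+\frac\xi\tau\Big)\Big).
\]
We have $\int w\e^{-\xi/(4\tau)}\le\ell\Theta$ and $w\le m$. Splitting the integrals at $\xi=a\ell$ and at $\xi=8\ell\tau$ respectively, we get
\[
\int w\e^{-\xi/(4\tau)}\sqrt{\frac a\xi}\le C\sqrt\ell\,(a+\Theta),\qquad
\frac1\ell\int w\e^{-\xi/(4\tau)}\ln\Big(2+\frac\xi\tau\Big)\le\Theta\ln(2+8\ell)+C\tau\e^{-\ell}.
\]
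As $\tau\e^{-\ell}=a$, this shows that
\begin{equation}\label{wS}
0\le\int wS\le\frac{C(a+\Theta)}{\tau\ell^{3/2}},\qquad\text{where}\quad\int_{\tau_0}^\infty\frac{\mathrm d\tau}{\tau\ell^{3/2}}=2\ell_0^{-1/2}\le2 .
\end{equation}

The weight $\psi=g-g(1,\tau)$ has $p=\chi E/\ell^2$, which satisfies \eqref{sign}. By \eqref{id}, \eqref{Jlaw} and \eqref{g1},
\[
\frac{\mathrm d}{\mathrm dt}\int w\psi=\int wS-\cN[\psi]+O\Big(\frac Y\ell+\frac{Y^2}{\tau\ell}\Big),\qquad \Theta=\int w\psi+O\Big(\frac{Y\tau}\ell\Big).
\]
Distinguishing the cases $\tau\le\sqrt a$ and $\tau>\sqrt a$, we see that $\tau/\ell$ and $\int_{\tau_0}^{2h}\ell^{-1}\dd\tau$ are at most $\sqrt a+4h/\ln(1/a)$. The term $Y^2/(\tau\ell)$ has integral at most $Y^2L$. So, for $L$ large depending on $h$,
\begin{equation}\label{Theta}
\Theta(t)=\Theta(t_0-h)+\int_{t_0-h}^t\Big(\int wS-\cN[\psi]\Big)+O(ha).
\end{equation}
At time $t_0-h$ we have $\ell\ge L/2$, so $\Theta(t_0-h)\le CY/L=Ca$. Since $\cN[\psi]\ge0$, Gronwall's lemma and \eqref{wS} give $\Theta\le Ca$ on $[t_0-h,t_0]$.

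Taking $h=\frac14$, we obtain $\tau_0w(\tau_0,t_0)\le\e^{1/4}\ell_0\Theta(t_0)\le Ca\ell_0$. This is \eqref{tail} for $\xi\in[\e a,\frac14]$. For the remaining $\xi$, use $w\le m$ and the monotonicity of $w$.

If $t_0\ge\frac12$, part (i) applies at every time in $[t_0-h,t_0]$, and so $0\le\cN[\psi]\le Ca/(\tau\ell^2)$. Inserting this and \eqref{wS} into \eqref{Theta} proves (ii).
\end{proof}

To evaluate $\Theta(t_0-h)$, we need to know where the second moment is located.

\begin{lemma}\label{location}
Let $h\in(0,\frac14]$ and $t\ge\frac12$. If $T-t$ is large depending on $h$, then
\[
\int_0^hw(\cdot,t)\ge cY(t-T),\qquad\int\xi w(\cdot,t)\le C\big(\varepsilon+a(t-T)\big),
\]
with $c$ and $C$ independent of $h$.
\end{lemma}

\begin{proof}
We work on $[\frac14,t]$, with $Y$ and $a$ evaluated at the running time. There $\int w^2\le Ca$ by \eqref{tail}.

Let $\psi=(1-\xi/h)_+^3$ and $A=\int w\psi$. Since $w$ is nonincreasing,
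\[
\int w(\xi\psi)'\ge0,\qquad\int w\,\xi\psi''\ge w(h),\qquad A\le\int_0^hw\le4A .
\]
By \eqref{elem}, $w(h)\ge2I-8A$. Hence \eqref{id} gives
\[
A'\ge4\delta+4w(h)-Ca/h\ge8J-32A-Ca/h\ge5Y-32A .
\]
Integration over $[t-\frac14,t]$ proves the first claim.

The weight $\psi=\xi(1-\xi)\e^{-\xi}$ satisfies $\psi(0)=0$ and $\cL\psi=-4\xi^2(3-\xi)\e^{-\xi}\le0$. Therefore $\frac{\mathrm d}{\mathrm dt}\int w\psi\le Ca$. Since $V(\frac14)\le C\varepsilon$ and $a'\ge7a$, we get $\int w\psi\le C(\varepsilon+a)$. Finally, $\int\xi w\le C\int w\psi$ because $w$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{size}]
If $T-t$ is large, then $m\ge7\pi$, and \eqref{tail} gives $w(Ra,t)\le\pi$ for a fixed large $R$. Thus $\pi Ra\|u(t)\|_\infty\ge6\pi$, which is the lower bound.

Let $t_0\ge\frac58$ and $h\le\frac18$. By \eqref{g1} and Lemma~\ref{location},
\[
\Theta(t_0-h)\ge\frac{\e^{-1/4}}L\int_0^hw(\cdot,t_0-h)\ge c_1a,
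\]
with $c_1$ independent of $h$ and $\tau_0$. Fix $h$ small and $\ell_0$ large, so that Lemma~\ref{transport}\,(ii) gives $\Theta(t_0)\ge c_1a/2$ for all large $L$. On the other hand, \eqref{g1} implies
\[
\Theta(t_0)\le C\big(\xi+a\e^{\ell_0}w(\xi,t_0)\big)\quad\text{for every }\xi\in(0,1).
\]
Hence $w(c_2a,t_0)\ge c_2$ for some $c_2>0$. As $|\delta|\le CY$, we obtain $M(c_2a,t_0)\le8\pi-c_2/2$ for all $t_0\ge\frac58$ with $T-t_0$ large. Lemma~\ref{reg}, with $r^2$ a small multiple of $a$, gives the upper bound.
\end{proof}

To identify the shape we use two classical facts about the functions
\begin{equation}\label{bubble}
8\lambda^2(\lambda^2+|x-x_0|^2)^{-2},\qquad\lambda>0,\ x_0\in\R^2 .
\end{equation}
They are the only positive integrable solutions of $-\Delta\ln f=f$ in $\R^2$ \cite{ChenLi}. They are also exactly the minimizers of
\[
\cF_0(f):=\int f\ln f+\frac1{4\pi}\iint\ln|x-y|f(x)f(y)
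\]
among densities of mass $8\pi$ with finite entropy and finite logarithmic moment \cite{CL}.

\begin{proof}[Proof of Proposition~\ref{shape}]
It suffices to argue along subsequences.

\emph{Step 1: compactness.} Let $f_n=a_nu_n(\sqrt{a_n}\,\cdot,t_n)$. By Proposition~\ref{size}, these functions are bounded and equicontinuous on their disks. By \eqref{tail}, $\int|x|^{3/2}f_n\le C$. So a subsequence converges to some $f$, uniformly on these disks and, after extension by zero, in $L^1((1+|x|)\dd x)$. The limit has mass $8\pi$ and, by symmetry, barycentre $0$. Moreover $\cF_0(f_n)\to\cF_0(f)$. Scaling gives
\[
\cF(u_n(t_n))=\cF_0(f_n)-\frac{m_n\delta_n}{8\pi}\ln a_n-\frac12\iint H(x,y)u_n(x)u_n(y).
\]
Here $\delta_n\ln a_n\to0$ by \eqref{Jlaw}. For $|x|\le\frac12$ we have $|\ln|1-x\bar y||\le2|x|$. The set $\{|x|>\frac12\}$ carries mass at most $CY$, and on it $\int|\ln|1-x\bar y||\,u_n(y)\dd y\le C\ln(1/a_n)$. So the last term tends to $-\frac12(8\pi)^2H(0,0)=12\pi$, and
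\begin{equation}\label{Flim}
\cF(u_n(t_n))\to\cF_0(f)+12\pi .
\end{equation}

\emph{Step 2: the profile.} Step 1 applies to any sequence of times in $[t_n-1,t_n]$. In particular, $\cF(u_n(t_n-1))-\cF(u_n(t_n))$ is bounded. By \eqref{energy}, there are $t_n'\in[t_n-1,t_n]$ with $\cD(u_n(t_n'))$ bounded. Let $f_*$ be the limit belonging to these times.

Rescaling multiplies the $L^1$ norm in \eqref{flux} by $O(\sqrt{a_n})$. Hence $\nabla f_*=f_*\nabla\Phi$, where $\Phi=-\frac1{2\pi}\ln|\cdot|*f_*$. So $f_*$ is a positive multiple of $\e^\Phi$, and it is of the form \eqref{bubble}. By \eqref{energy} and \eqref{Flim}, $\cF_0(f)\le\cF_0(f_*)$. Therefore $f$ is also of the form \eqref{bubble}, with $x_0=0$.

\emph{Step 3: the scale.} Take $t_0=t_n$, and keep $h$ and $\ell_0$ fixed. At time $t_n-h$, \eqref{g1} shows that $Lg\to\e^{-\xi/(4h)}$ uniformly on $[0,1]$. We have $|\e^{-\xi/(4h)}-\psi_0|\le C\xi/h$. Since $t_n\to\infty$, Lemmas~\ref{law} and~\ref{location} give $|\delta|+\int\xi w=o(Y)$. Thus
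\[
\Theta(t_n-h)=\frac{J(t_n-h)+o(Y)}L=a_n\big(\e^{-8h}+o(1)\big).
\]
At time $t_n$, the function $\hat g(\xi)=g(a_n\xi,\tau_0)$ depends only on $\ell_0$. Letting $n\to\infty$ in Lemma~\ref{transport}\,(ii), we obtain
\[
\Big|\int_0^\infty\frac{8\pi\lambda^2}{\lambda^2+\xi}\,\hat g(\xi)\dd\xi-\e^{-8h}\Big|\le C\big(h+\ell_0^{-1/2}\big).
\]
By \eqref{g1}, the integral tends to $8\pi\lambda^2$ as $\ell_0\to\infty$. Letting also $h\to0$ gives $8\pi\lambda^2=1$, that is, $f=Q$.

\emph{Step 4: the weighted bound.} Since $|x|^2Q\le2$, it remains to consider points $x_n$ with $r_n=|x_n|\gg\sqrt{a_n}$. Lemma~\ref{reg} gives $|x|^2u_n\le C$ for $t\ge1$. So the functions $r_n^2u_n(r_n\cdot,t_n)$ are equicontinuous near $x_n/r_n$. Their mass there is at most $w(r_n^2/4,t_n)$, which tends to $0$ by \eqref{tail}. Hence $r_n^2u_n(x_n,t_n)\to0$.
\end{proof}

\section{Exponential convergence. Proof of Theorem~\ref{thm1}}\label{s5}

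It remains to show that a uniform bound implies uniform convergence at the linear rate.

\begin{proposition}\label{conv}
For each $\Gamma>0$ there are $\delta_\Gamma,C_\Gamma>0$ with the following property. If $m\le8\pi+\delta_\Gamma$, $t_1\ge1$ and $u\le\Gamma$ for $t\ge t_1-\frac14$, then
\[
\|u(t)-\mu\|_\infty\le C_\Gamma\e^{-(j^2-\mu)(t-t_1)}\quad\text{for }t\ge t_1 .
\]
\end{proposition}

We need the uniqueness of symmetric steady states from \cite{HL}. For completeness we give a proof by the isoperimetric method of \cite{Lucia,HL}.

\begin{lemma}\label{steady}
Let $u\in\X$ be a constant multiple of $\e^v$, where $-\Delta v=u-\mu$ and $\partial_\nu v=0$. If $m\le8\pi$, then $u$ is constant.
\end{lemma}

\begin{proof}
Suppose not. For $\tau\in(\min u,\max u)$, let $\alpha(\tau)=|\{u>\tau\}|$, and let $P(\tau)$ be the length of $\{u=\tau\}$. We claim that for every regular value $\tau$,
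\begin{equation}\label{iso}
P>F(\alpha),\qquad F(\alpha):=2\sqrt{\alpha(\pi-\alpha)}.
\end{equation}
The level set avoids the critical point $0$. It consists of finitely many disjoint Jordan curves and arcs ending on $\partial\Omega$. A Jordan curve enclosing a set $D$ has length at least $2\sqrt{\pi|D|}>F(|D|)$.

An arc of length $l$ cuts off a region $D\not\ni0$. Two such regions are nested or disjoint, and no nontrivial rotation fixes $D$. So the $k$ rotated copies of $D$ are disjoint. Write $k|D|=\pi\beta$, and suppose that $kl\le F(\pi\beta)$. Then $l\le\pi/3$, and the chord through the ends of the arc cuts off a minor segment of area at most
\[
\int_0^{l/2}\frac{2\sigma^2}{\sqrt{1-\sigma^2}}\dd\sigma\le\frac{l^3}{10}.
\]
The rest of $D$ has area at most $l^2/(2\pi)$, by the isoperimetric inequality in a half-plane. Hence $\pi\beta\le(kl)^2/(6\pi)+(kl)^3/90$. Since $\beta(1-\beta)^3<\frac19$, this leads to the contradiction
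\[
1\le\frac23+\frac{8\pi^2}{90}\sqrt{\beta(1-\beta)^3}<1 .
\]
Thus $kl>F(k|D|)$.

Up to a constant, $\mathbf 1_{\{u>\tau\}}$ is a signed sum of the indicators of the enclosed sets and of these unions of $k$ copies. Moreover, $F(|D|)$ is $2\sqrt\pi$ times the $L^2$ distance from $\mathbf 1_D$ to the constants. The triangle inequality now gives \eqref{iso}.

As $u$ is analytic in $\Omega$, its critical set is a null set. So $\alpha$ and $R(\tau):=\int_{\{u>\tau\}}(u-\mu)$ are absolutely continuous, $R'=(\tau-\mu)\alpha'$, and $R$ vanishes at both ends of the interval. The equation gives $\tau R=\int_{\{u=\tau\}}|\nabla u|$ for almost every $\tau$. By the coarea formula and the Cauchy--Schwarz inequality, $P^2\le\tau R|\alpha'|$. Integrating by parts, we find
\[
8\int R|\alpha'|\dd\tau=\int4\alpha(\pi-\alpha)\dd\tau<\int\tau R|\alpha'|\dd\tau=\mu\int R|\alpha'|\dd\tau .
\]
Hence $\mu>8$, a contradiction.
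\end{proof}

\begin{proof}[Proof of Proposition~\ref{conv}]
Constants in this proof depend only on $\Gamma$. For $t\ge t_1$, the function $f=u-\mu$ is bounded in $C^1(\overline\Omega)$, so $\|f\|_\infty\le C\|f\|_2^{1/2}$. It has mean zero and no angular modes of order one or two. The least positive radial Neumann eigenvalue is $j^2=14.68\ldots$, and the eigenvalues of angular order at least three exceed $17$. Hence
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|f\|_2^2=-\|\nabla f\|_2^2+\mu\|f\|_2^2+\frac12\int_\Omega f^3\le\big(\mu-j^2+\|f\|_\infty\big)\|f\|_2^2 .
\]
So there is $\eta>0$ such that $\|f(t_2)\|_2\le\eta$ implies exponential decay after $t_2$. Then $\int_{t_2}^\infty\|f\|_\infty\le C$, and therefore $\|f(t)\|_2\le C\e^{-(j^2-\mu)(t-t_2)}$. The linear equation $f_t=\Delta f-\nabla v\cdot\nabla f+uf$ has bounded coefficients, so $\|f(t+1)\|_\infty\le C\|f(t)\|_2$.

It remains to find $n\in\mathbb N$ such that, if $m\le8\pi+1/n$, such a time $t_2$ exists in $[t_1,t_1+n]$. Otherwise there are solutions $u_n$ of mass at most $8\pi+1/n$ with $\|f_n\|_2>\eta$ on intervals of length $n$. Since $|\cF|\le C$, each of these intervals contains a time at which $\cD(u_n)\le C/n$. At these times a subsequence converges uniformly, and $\nabla(u_n\e^{-v_n})\to0$ in $L^1$ by \eqref{flux}. The limit is nonconstant, which contradicts Lemma~\ref{steady}.
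\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}\,\textup{(i)}]
Proposition~\ref{bounded} gives global existence and boundedness. For $t\le T-s_1$, estimate \eqref{before} is Proposition~\ref{size}. For $T-s_1\le t\le T$, the upper bound comes from Proposition~\ref{bounded}. The lower bound holds there because $T\ge1$ forces $\delta\le2\varepsilon<1$, and so $\|u\|_\infty\ge\mu>7$.

Let $t_1=\max\{1,T\}$. By Proposition~\ref{bounded}, $u\le\Gamma$ for $t\ge t_1-\frac14$, where $\Gamma$ depends only on $\theta$. We decrease $\delta_\theta$ so that $\delta_\theta\le\delta_\Gamma$, which does not affect $\Gamma$. Proposition~\ref{conv} then gives \eqref{after}.
\end{proof}

The rate in \eqref{after} cannot be improved.

\begin{lemma}\label{attained}
Let $u_0$ be $\theta$-admissible, radial and nonconstant, with $M(\xi,0)\ge m\xi$. Then $M\ge m\xi$ at all times, and $\inf_{t\ge0}\e^{(j^2-\mu)t}\|u(t)-\mu\|_\infty>0$.
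\end{lemma}

\begin{proof}
The function $R=M-m\xi$ solves $R_t=4\xi R_{\xi\xi}+uR$ and vanishes at $\xi=0$ and $\xi=1$. It stays nonnegative by the comparison principle \cite[Lemma~2.3]{MLL}. The function $\varphi=\sqrt\xi\,\mathsf J_1(j\sqrt\xi)$ is positive in $(0,1)$, vanishes at both ends and solves $-4\xi\varphi''=j^2\varphi$. So $A=\int_0^1R\varphi/\xi$ satisfies $A(0)>0$ and
\[
A'\ge\big(\mu-j^2-\|u-\mu\|_\infty\big)A .
\]
The claim follows, since $\|u-\mu\|_\infty$ is integrable in time and $A\le C\|u-\mu\|_\infty$.
\end{proof}

\section{Uniqueness of the eternal solution. Proof of Theorem~\ref{thm2}}\label{s6}

Theorem~\ref{thm2} follows by compactness from the next rigidity statement.

\begin{proposition}\label{unique}
There is at most one eternal solution $U$ of mass $8\pi$, with values in $\X$, such that as $s\to-\infty$,
\begin{equation}\label{back}
\frac1{Y}\int_\Omega\phi U\to1,\qquad \sup_{|x|\le a^{-1/2}}\big|aU(\sqrt a\,x,s)-Q(x)\big|\to0,\qquad\limsup\ \sup_\Omega|x|^2U\le2 .
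\end{equation}
Here $Y=Y(s)$ and $a=a(s)$.
\end{proposition}

\begin{lemma}\label{radial}
Every solution as in Proposition~\ref{unique} is radial.
\end{lemma}

\begin{proof}
Use polar coordinates $(r,\vartheta)$. Split $U=\bar u+\tilde u$ and its signal $v=\bar v+\tilde v$, where bars denote angular means. Testing the equation with $\tilde v$ gives
\[
\frac12\frac{\mathrm d}{\mathrm ds}\|\nabla\tilde v\|_2^2=-\|\tilde u\|_2^2+\int_\Omega U|\nabla\tilde v|^2+\int_\Omega\tilde u\,\nabla\bar v\cdot\nabla\tilde v .
\]
Since $\tilde u=-\Delta\tilde v$ and $\nabla\bar v=0$ on $\partial\Omega$, the last integral equals
\[
\frac12\int_\Omega\Big(\bar v_{rr}-\frac{\bar v_r}r\Big)\Big(\tilde v_r^2-\frac{\tilde v_\vartheta^2}{r^2}\Big).
\]
For large $-s$ we have $r^2U\le3$, and so $r^2(\bar v_{rr}-\bar v_r/r)=M/\pi-r^2\bar u\in[-3,8]$. Hence
\begin{equation}\label{nonrad}
\frac12\frac{\mathrm d}{\mathrm ds}\|\nabla\tilde v\|_2^2\le-\|\tilde u\|_2^2+\int_\Omega\Big(\frac{7\tilde v_r^2}{r^2}+\frac{9\tilde v_\vartheta^2}{2r^4}\Big).
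\end{equation}

We compare the two terms mode by mode. A Fourier mode of $\tilde v$ has the form $rZ(\ln r)\cos n\vartheta$ or $rZ(\ln r)\sin n\vartheta$. Here $n\ge3$, $Z'(0)=-Z(0)$, and $Z,Z',Z''$ decay exponentially at $-\infty$. Up to a factor $\pi$, the contribution of this mode to $\|\tilde u\|_2^2$ is
\[
\int_{-\infty}^0\big(Z''+2Z'-(n^2-1)Z\big)^2=\int_{-\infty}^0\big(Z''^2+(2n^2+2)Z'^2+(n^2-1)^2Z^2\big)+2Z(0)^2 .
\]
Its contribution to the integral in \eqref{nonrad} is
\[
\int_{-\infty}^0\Big(7(Z+Z')^2+\frac92n^2Z^2\Big)\le\int_{-\infty}^0\Big(14Z'^2+\Big(14+\frac92n^2\Big)Z^2\Big).
\]
For $n\ge3$, the second quantity is at most $\frac78$ of the first. Therefore, for large $-s$,
\[
\frac{\mathrm d}{\mathrm ds}\|\nabla\tilde v\|_2^2\le-\frac14\|\tilde u\|_2^2\le-\frac14\|\nabla\tilde v\|_2^2 .
\]
On the other hand, $\|\nabla\tilde v\|_2^2\le\int_\Omega Uv\le C\ln(2+\|U\|_\infty)\le C|s|$. Integrating from $-\infty$ shows that $\tilde v=0$ for large $-s$. Radial symmetry then persists for all $s$.
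\end{proof}

\begin{proof}[Proof of Proposition~\ref{unique}]
Let $w_1,w_2$ be the exterior masses of two such solutions, and let $d=w_1-w_2$. By Lemma~\ref{radial},
\[
\mathcal Pw_i=-\frac1\pi w_i\,\partial_\xi w_i\ge0,\qquad\mathcal P:=\partial_s-4\xi\partial_\xi^2-8(1-\xi)\partial_\xi .
\]

\emph{Step 1: $\int|d|\psi_0=o(Y)$ as $s\to-\infty$.} Let $\eta\in(0,1)$. By \eqref{back}, $w_i(Ra(s),s)\to8\pi/(1+8\pi R)$ for each $R>0$. So there are $R$ and $s_*$ such that $w_i(Ra(s),s)\ge(1-\eta)/R$ for $s\le s_*$. For $s'<s''\le s_*$ consider
\[
\underline w(\xi,s)=a(s'')\,\e^{8(s-s'')}\,\frac{\e^{2\xi}\psi_0(\xi)}\xi\quad\text{on }\{s'\le s\le s'',\ Ra(s)\le\xi\le1\}.
\]
On this set $\mathcal P\underline w=0$, $\underline w(1,s)=0$ and $\underline w\le R^{-1}|s''/s|^{\kappa-1}\le R^{-1}$. The maximum principle gives
\[
w_i\ge(1-\eta)\underline w-R^{-1}|s''/s'|^{\kappa-1}.
\]
Letting $s'\to-\infty$, we find at time $s''$ that
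\[
\int\min\{w_1,w_2\}\psi_0\ge(1-\eta)\,a\int_{Ra}^1\frac{\e^{2\xi}\psi_0^2}\xi\dd\xi=(1-\eta+o(1))Y
\]
as $s''\to-\infty$. Since $\int w_i\psi_0=(1+o(1))Y$, it follows that $\int|d|\psi_0\le(2\eta+o(1))Y$.

\emph{Step 2: $d=0$.} The difference solves $\mathcal Pd=-\frac1{2\pi}((w_1+w_2)d)_\xi$ and vanishes at $\xi=0$ and $\xi=1$. For $\Psi=\Psi_-$ or $\Psi=\psi_0$, Kato's inequality gives
\begin{equation}\label{kato}
\frac{\mathrm d}{\mathrm ds}\int|d|\Psi\le\int|d|(\Psi_s+\cL\Psi)+\frac1{2\pi}\int(w_1+w_2)|d|\Psi_\xi\le\int|d|(\Psi_s+\cL\Psi).
\end{equation}
Put $D=Y^{-1}\int|d|\Psi_-$. By \eqref{w2}, the first estimate in \eqref{source} and $|d|\le w_1+w_2$,
\[
D'\le C\frac{\ln|s|}{s^2}D+C|s|^{-5}.
\]
Step 1 says that $D\to0$ as $s\to-\infty$, so $D\le C|s|^{-4}$. Consequently $\e^{-8s}\int|d|\psi_0\le C|s|^{\kappa-4}\to0$ as $s\to-\infty$. By \eqref{kato} with $\Psi=\psi_0$, the left-hand side is nonincreasing on $\R$. Hence it vanishes identically.
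\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $u_n$ be $\theta$-admissible solutions with $\varepsilon_n\to0$. Then $T_n\to\infty$, and $m_n\to8\pi$ by \eqref{A}. By Theorem~\ref{thm1}, a subsequence of $u_n(T_n+\cdot)$ converges locally uniformly on $\overline\Omega\times\R$ to an eternal solution with values in $\X$. This limit satisfies \eqref{back}, by Lemma~\ref{law}, Proposition~\ref{shape} and a diagonal argument. By Proposition~\ref{unique}, it depends neither on the sequence nor on $\theta$. We call it $U$. It is radial by Lemma~\ref{radial}.

(i) The first assertion is part of \eqref{back}. For the second, take the initial data of the $u_n$ to be radially nonincreasing and of mass $8\pi$. Lemma~\ref{attained} then shows that the mass distribution of $U$ is at least $8\pi\xi$. Now apply \eqref{after} and Lemma~\ref{attained} to the nonconstant datum $U(s')$, with $-s'$ large.

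(ii) Suppose that the inequality fails for solutions $u_n$ and times $t_n$ with $\varepsilon_n\to0$ and $t_n\to\infty$. We may assume that $s_n=t_n-T_n$ converges in $[-\infty,\infty]$. If $s_n\to-\infty$, the rescalings of both $u_n(t_n)$ and $U(s_n)$ tend uniformly to $Q$. If the limit is finite, then $\|u_n(t_n)-U(s_n)\|_\infty\to0$ by the first paragraph. If $s_n\to\infty$, both functions tend uniformly to $8$, by \eqref{after} and (i). Since $\|U(s)\|_\infty\ge8$, each case gives a contradiction.

(iii) Let $u$ be such an eternal solution, and let $T_n$ be the delay of the datum $u(-n)$. Along a subsequence, $T_n-n\to\bar t\in[-\infty,\infty]$. The case $\bar t=\infty$ is excluded by the lower bound in \eqref{before}, applied to $u(0)$. If $\bar t=-\infty$, then \eqref{after} shows that $u\equiv\mu$. If $\bar t$ is finite, then $\varepsilon_n\to0$, and (ii) gives $u(t)=U(t-\bar t)$ for all $t$.
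\end{proof}

\end{document}
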